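\documentclass[a4paper,10pt]{revtex4}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks[4]

\begin{document}

\title{Stable Bounce with Decaying Anisotropy from Degenerate Lagrange Multiplier $F(R)$ Gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We revisit the non-singular bounce $a(t)=(a_0t^2+1)^n$ of Lagrange multiplier $F(R)$ gravity. It has been reported to have stable perturbations and to fit the Planck data, although it is not protected against anisotropy. We show that the theory generically has a second scalar mode, and that no choice of its two functions $F(R)$ and $G(R)$ makes this bounce stable. The proof singles out a degenerate class, with $F$ and $\sqrt G$ affine in $R$, in which the second mode does not propagate. By letting the coefficients of this class depend on the scalar field already present in the action, we realize the same scale factor in closed form, in vacuum, for all times and for every $1/4\le n<1/2$. We prove that the single scalar mode has a positive kinetic term at every time and wavelength, and that scalar and tensor waves travel at the speed of light. The solution is geodesically complete for matter and for gravitons, and the shear decays relative to the background throughout the evolution. We also obtain the long-wavelength power spectrum after the bounce analytically. One parameter sets the spectral index to any value in the observed range, while the tensor-to-scalar ratio is at most of order $(k/\sqrt{a_0})^{3-n_s}$. No spectator field or conversion of entropy perturbations is needed. The perturbations are treated at linear order.
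\end{abstract}

\maketitle

\section{Introduction}

When the hot expanding Universe is followed backwards with Einstein's equations, it ends in a singularity at which those equations cease to apply. Bouncing cosmology replaces this beginning by a smooth passage from contraction to expansion \cite{reviews}. A successful bounce must be free of ghosts and gradient instabilities, and its contraction must not be overtaken by anisotropy, which is the Belinski--Khalatnikov--Lifshitz (BKL) problem. It must also produce a slightly red scalar spectrum with a small tensor-to-scalar ratio.

These requirements are hard to meet together. The matter bounce gives a nearly flat spectrum, but it amplifies anisotropy, and its simplest versions overproduce gravitational waves or non-Gaussianity \cite{matter}. In Horndeski theory a stable bounce is generically incomplete for gravitons \cite{nogo}. This is the price paid by models that are conformally related to inflation \cite{conformal,APR}. A cuscuton, which is a scalar field with no propagating mode \cite{cuscuton}, allows a stable bounce \cite{Boruah,QY}, but the single-field spectrum found in Ref.~\cite{Kim} is strongly blue. The most developed complete models therefore add a second field that carries entropy perturbations, in cuscuton gravity \cite{Kim,Dehghani} or in degenerate higher-order scalar-tensor theory \cite{An1,An2}. The closest single-field result is the bounce of Ganz, Martens, Mukohyama and Namba \cite{VCDM} in the cuscuton-like VCDM theory. It has the observed tilt, but its shear grows relative to the Hubble rate unless the sound speed is superluminal.

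Nojiri, Odintsov, Oikonomou and Paul \cite{NOOP} studied the scale factor
\begin{align}
a(t)=(a_0t^2+1)^n \label{a}
\end{align}
in the Lagrange multiplier $F(R)$ gravity of Ref.~\cite{NOO}; see also Ref.~\cite{EOP}. From a low-curvature reconstruction they reported agreement with Planck for $0.27\lesssim n\lesssim0.40$, and from a numerical one they reported stability at $n=1/3$. They left the BKL problem open.

Here we show that this stability cannot hold once both scalar modes of the theory are counted. We then identify the degenerate theories that escape the obstruction, and in them we realize Eq.~(\ref{a}) exactly, on a range of $n$ that contains the one above. To our knowledge this is the first bounce that is complete for gravitons and combines a single luminal scalar mode, the observed tilt, negligible tensor power, and shear that decays relative to the Hubble rate.

Section \ref{s2} presents the theory and the obstruction, and section \ref{s3} the exact solution. Section \ref{s4} treats the perturbations, the observable indices and stability. The energy conditions and the anisotropy are discussed in section \ref{s5}, and other models in section \ref{s6}. Section \ref{s7} justifies the matching used for the spectrum, and section \ref{s8} concludes.

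\section{Basic Features of Lagrange Multiplier $F(R)$ Gravity and Its Degenerate Class}\label{s2}

We set $\kappa^2=8\pi G_N=1$ and consider
\begin{align}
S=\frac12\int d^4x\sqrt{-g}\,\big[F(R,\Phi)+\lambda\big(G(R,\Phi)-X\big)\big]\,,\qquad X=-\partial_\mu\Phi\,\partial^\mu\Phi\,, \label{action}
\end{align}
with smooth $F$ and $G$. In Refs.~\cite{NOOP,NOO} these functions do not depend on $\Phi$. Define
\begin{align}
\psi=F_R+\lambda G_R\,,\qquad w=-\lambda X\,,\qquad P=\tfrac12(F-\psi R)\,.
\end{align}
The multiplier imposes $X=G$, and the metric equation is
\begin{align}
\psi\big(R_{\mu\nu}-\tfrac12Rg_{\mu\nu}\big)-(\nabla_\mu\nabla_\nu-g_{\mu\nu}\Box)\psi=-\lambda\,\partial_\mu\Phi\,\partial_\nu\Phi+Pg_{\mu\nu}\,. \label{metric}
\end{align}
For the flat Friedmann--Robertson--Walker (FRW) metric $ds^2=-dt^2+a^2d\vec x^{\,2}$ it gives
\begin{align}
3H^2\psi+3H\dot\psi=w-P\,,\qquad \ddot\psi-H\dot\psi+2\dot H\psi=-w\,. \label{frw}
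\end{align}

\subsection{The Second Scalar Mode}

Replace $R$ in Eq.~(\ref{action}) by an auxiliary field $A$, and impose $A=R$ with a multiplier, which equals $\psi$ on shell. Where $G_R\ne0$, the constraint $G(A,\Phi)=X$ determines $A(X,\Phi)$, and
\begin{align}
S=\int d^4x\sqrt{-g}\,\big[\tfrac12\psi R+P(X,\psi,\Phi)\big]\,,\qquad P=\tfrac12\big[F(A,\Phi)-\psi A\big]\,. \label{st}
\end{align}
Gravitons have a positive kinetic term only if $\psi>0$. In terms of the metric $\psi g_{\mu\nu}$, Eq.~(\ref{st}) is Einstein gravity with two scalars: the canonical scalaron $\sqrt{3/2}\ln\psi$ and the k-essence field $\Phi$. They do not mix at the two-derivative level. At short wavelengths \cite{kess} the Lagrangian of $\delta\Phi$ is therefore a positive multiple of $Q\,\delta\dot\Phi^2-P_X(\partial_i\delta\Phi)^2/a^2$, where
\begin{align}
P_X=-\frac\lambda2=\frac{w}{2X}\,,\qquad Q=P_X+2XP_{XX}=\frac{GF_{RR}}{G_R^2}+\lambda\Big(\frac{GG_{RR}}{G_R^2}-\frac12\Big)\,. \label{Q}
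\end{align}
If $w<0$, this mode is a ghost for $Q<0$ and has a gradient instability for $Q>0$.

We call an FRW solution \emph{stable} if $\psi>0$ and if, at each time, neither instability occurs on it or on FRW solutions with sufficiently close data. The last clause excludes a trajectory on which $Q$ vanishes by accident while unstable solutions lie arbitrarily near.

\subsection{An Obstruction to Complete Bounces}

Let $\ell=\int a\,dt$ be the affine parameter of light rays and let $\mathcal V=(a^2\psi)^{1/3}$. We have $a_{\ell\ell}=\dot H/a$ and $\psi_{\ell\ell}=(\ddot\psi-H\dot\psi)/a^2$, so Eq.~(\ref{frw}) gives
\begin{align}
\frac{3a^2}{\mathcal V}\frac{d^2\mathcal V}{d\ell^2}=-\frac w\psi-\frac23\Big(H-\frac{\dot\psi}\psi\Big)^2\,. \label{ray}
\end{align}
This is a weighted Raychaudhuri equation of the kind used in the singularity theorems for Brans--Dicke gravity \cite{BE}. Suppose that $\ell$ covers the real line and that $w\ge0$ throughout. Then $\mathcal V$ is positive and concave on the line, hence constant. Equation (\ref{ray}) now forces $\dot\psi/\psi=H$, while the constancy of $\mathcal V$ gives $\dot\psi/\psi=-2H$, so $H=0$. Thus \emph{every non-static, null complete, flat FRW solution with $\psi>0$ has $w<0$ on some time interval.} Nothing was assumed about the asymptotic behavior of $\psi$, so strong gravity in the past \cite{APR} offers no escape.

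Suppose that the solution is stable and that $G_R\neq0$ somewhere on this interval. By Eq.~(\ref{frw}), $H$ and $\dot\psi$ cannot both vanish on a subinterval, so we may choose a time at which $G_R\ne0$ and one of them is nonzero. There the data $(X,\psi,\Phi)$, or equivalently $(R,\lambda,\Phi)$, can be varied freely, since the Friedmann constraint can be solved for $\dot\psi$ or for $H$. Any nearby data with $Q\ne0$ generate an unstable solution. Hence $Q$ vanishes on an open set of $(R,\lambda,\Phi)$, and Eq.~(\ref{Q}) gives $F_{RR}=0$ and $2GG_{RR}=G_R^2$. Therefore \emph{stability requires $F$ and $\sqrt G$ to be affine in $R$ on an open set through which the solution passes.}

For such functions Eq.~(\ref{st}) becomes
\begin{align}
S=\int d^4x\sqrt{-g}\,\Big[\tfrac12\psi R+(\sigma_0+\sigma_1\psi)\sqrt X-V_0-V_1\psi\Big]\,, \label{deg}
\end{align}
where $\sigma_0,\sigma_1,V_0,V_1$ are functions of $\Phi$. The $\psi$ equation is $R=2V_1-2\sigma_1\sqrt X$. Wherever $\sigma_1\ne0$, Eq.~(\ref{deg}) is equivalent to Eq.~(\ref{action}) with
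\begin{align}
F=\frac{\sigma_0}{\sigma_1}(2V_1-R)-2V_0\,,\qquad \sqrt G=\frac{2V_1-R}{2\sigma_1}\,. \label{FG}
\end{align}
The field $\Phi$ is now a cuscuton \cite{cuscuton} coupled to the scalaron. Let $n_\mu=-\partial_\mu\Phi/\sqrt X$, $K=\nabla_\mu n^\mu$ and $\psi_n=n^\mu\partial_\mu\psi$. The $\Phi$ equation is the constraint
\begin{align}
(\sigma_0+\sigma_1\psi)K+\sigma_1\psi_n+V_0'+V_1'\psi=0\,. \label{cusc}
\end{align}

We can now settle the case in which $F$ and $G$ do not depend on $\Phi$. The scale factor (\ref{a}) is null complete, so $w<0$ on an interval. If $G_R=0$ on all of it, then $G$ is constant on a range of $R$, because $R(t)$ is not constant. In that case $\Phi$ is mimetic dust with momentum $p_\Phi=w/\sqrt G<0$. Its Hamiltonian density $p_\Phi\sqrt{G+|\nabla\Phi|^2}$ is negative, and it is a ghost \cite{Barvinsky}.

Otherwise stability requires Eq.~(\ref{deg}) on a subinterval, with constant coefficients and $\sigma_1\ne0$. Equation (\ref{cusc}) then gives $\psi=c_0+c_1a^{-3}$ with $c_0=-\sigma_0/\sigma_1$, and $c_1\ne0$ because $w\ne0$. For Eq.~(\ref{a}) the Friedmann equation becomes
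\begin{align}
12n^2a_0\big(a^{-1/n}-a^{-2/n}\big)\big(c_0-2c_1a^{-3}\big)=V_0+V_1\big(c_0+c_1a^{-3}\big)\,.
\end{align}
Nothing can cancel the term in $a^{-3-2/n}$. We conclude that \emph{the bounce (\ref{a}) is not a stable solution for any $n>0$ and any functions $F(R)$, $G(R)$.}

This disagrees with Ref.~\cite{NOOP} because the quadratic action used there contains only one scalar. The sign $\lambda>0$ adopted there gives $w<0$. It is also opposite to the no-ghost condition found around flat space in Ref.~\cite{NOO}.

\section{Exact Realization of the Bouncing Cosmology}\label{s3}

From now on we use the action (\ref{deg}) with $\Phi$-dependent coefficients, and we take $\Phi=t$ on the background. Define
\begin{align}
h=\frac{\dot\psi}{2\psi}\,,\qquad \Theta=H+h\,,\qquad W=\frac w\psi=-2\big(\dot\Theta-h\Theta+3h^2\big)\,. \label{W}
\end{align}
Given $a(t)$, $\psi(t)>0$ and one more function $y(t)$, set
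\begin{align}
\sigma_1=y-3\dot H\,,\quad V_1=y+6H^2\,,\quad \sigma_0=\psi(W-\sigma_1)\,,\quad V_0=\psi\big(3H^2+6Hh-V_1\big)\,, \label{rec}
\end{align}
with $t$ replaced by $\Phi$. Both equations (\ref{frw}) hold by construction, and $2V_1-2\sigma_1=12H^2+6\dot H=R$. Equation (\ref{cusc}) becomes $\frac{d}{dt}(3H^2\psi+3H\dot\psi)+3Hw=\frac12R\dot\psi$, which follows from the second of Eqs.~(\ref{frw}). The reconstruction is therefore exact. The perturbations will depend on the two combinations
\begin{align}
B=\frac{2\sigma_1-3W}{6h}=\frac{y}{3h}+\frac{\dot h}h+2h-H\,,\qquad M=\frac{2h}{W}\big(By-\dot y-4Hy\big)\,. \label{BM}
\end{align}

We measure time in units of $a_0^{-1/2}$, absorb the resulting overall factor of the action in $\psi$, and write
\begin{align}
t=\sinh u\,,\qquad c=\cosh u\,,\qquad x=\tanh u\,,\qquad p=1-2n\,,\qquad \Lambda=14n-1\,.
\end{align}
A hat multiplies a quantity of mass dimension $j$ by $c^j$. For example $\hat H=cH=2nx$ and $\hat W=c^2W$. For $1/4\le n<1/2$ our solution is
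\begin{align}
a=c^{2n}\,,\qquad \psi=\frac{\psi_0}{a^2}\big(1+e^{2u}\big)^\Lambda\,,\qquad \hat y=-3\Lambda\hat hf(u)\,, \label{sol}
\end{align}
where $\psi_0>0$ and $f$ is any smooth function with
\begin{align}
0<f<1\,,\qquad f_u<\Lambda f(1-f)\,. \label{fcond}
\end{align}
Differentiation gives
\begin{align}
\hat\Theta=\tfrac12\Lambda(1+x)>0\,,\qquad \hat h=2n+\big(5n-\tfrac12\big)(1+x)>2n\,.
\end{align}
The exponent $\Lambda$ was chosen so that $x+2\hat h-5\hat H=\Lambda$ identically. With this identity, Eqs.~(\ref{W}) and (\ref{BM}) give
\begin{align}
-\tfrac12\hat W&=\hat\Theta(1-2x-\hat h)+3\hat h^2\,, \label{Wh}\\
\hat B&=\Lambda(1-f)+(8n-2)x+\hat h_u/\hat h\,,\\
\hat W\hat M&=-6\Lambda\hat h^2\big[\Lambda f(1-f)-f_u\big]\,. \label{Mh}
\end{align}
The right side of Eq.~(\ref{Wh}) is a quadratic in $1+x$. Its constant term $12n^2$ and its linear coefficient $\frac12\Lambda(3-2n)+12n(5n-\frac12)$ are positive. At $x=1$ it equals $264n^2-60n+3$, which is positive for $n\ge1/4$. It is therefore positive on all of $[-1,1]$. Together with Eqs.~(\ref{fcond}) and (\ref{Mh}), this proves that
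\begin{align}
\psi>0\,,\quad h>0\,,\quad\Theta>0\,,\quad W<0\,,\quad M>0\qquad\text{for all }t\,. \label{signs}
\end{align}

For the spectra we use two choices of $f$, built from $\epsilon(u)=(2+e^{-du})^{-1}$ with a constant $d$:
\begin{align}
\text{model A:}\quad f&=\epsilon\,, & 0&<d<\Lambda\,, & 0.31&\le n<1/2\,;\nonumber\\
\text{model B:}\quad f&=1-\epsilon\,, & d&>0\,, & 1/4&\le n<1/2\,.
\end{align}
Both satisfy Eq.~(\ref{fcond}), since $\epsilon_u=d\,\epsilon(1-2\epsilon)$. From Eq.~(\ref{rec}) we have $\hat\sigma_1=-3[\Lambda\hat hf+2n(1-2x^2)]$. In model B this is always negative, because $\Lambda f>1$ and $\hat h>2n$. Model B is thus of the form (\ref{action}) with $F$ and $G$ smooth everywhere. In model A, $\sigma_1$ changes sign once before the bounce. At that instant the constraint cannot be solved for $X$ and Eq.~(\ref{FG}) has a pole. Model A is therefore defined by the action (\ref{deg}), which remains smooth.

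\section{Cosmological Perturbations: Observable Indices and Stability}\label{s4}

\subsection{Scalar Perturbations}

There is no anisotropic stress in the Einstein frame, so in Newtonian gauge
\begin{align}
ds^2=-(1+2\Psi-2hT)dt^2+a^2(1-2\Psi-2hT)d\vec x^{\,2}\,,\qquad \delta\psi=\dot\psi\,T\,,\qquad\delta\Phi=U\,.
\end{align}
Let $\tau=T-U$ and $q=k^2/a^2$. The constraints are simplest on the slices of constant $\Phi$. There the normal projections of Eq.~(\ref{metric}) are
\begin{align}
&\tfrac12\psi\big({}^{(3)}\!R+K^2-K_{ij}K^{ij}\big)+K\psi_n-D^2\psi=V_0+V_1\psi\,, \label{ham}\\
&\psi\big(D_jK^j{}_i-D_iK\big)-D_i\psi_n+K^j{}_iD_j\psi=0\,. \label{mom}
\end{align}
On these slices write the spatial metric as $a^2e^{2\zeta}\delta_{ij}$, and the perturbations of $\psi$ and $\psi_n$ as $2\psi\chi$ and $2\psi(\Pi+H\chi)$. The change of slicing gives
\begin{align}
\chi&=h\tau\,,\qquad \zeta+\chi=-\Psi-\Theta U\,,\qquad \Pi=h\dot T-h(\Psi-hT)+(\dot h+2h^2-Hh)\tau\,,\nonumber\\
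\delta K&=qU-3\big[\dot\Psi+\dot hT+h\dot T+H(\Psi-hT)+\dot HU\big]\,. \label{kin}
\end{align}
We also have ${}^{(3)}\!R=4q\zeta$, and the traceless part of $K^j{}_i$ has divergence $\frac23q\,\partial_iU$. Equation (\ref{rec}) implies $\dot V_1+4H\sigma_1=\dot y+4Hy$. Thus Eqs.~(\ref{mom}), (\ref{ham}) and (\ref{cusc}) linearize to
\begin{align}
\delta K=qU-3\Pi\,,\qquad q(\zeta+\chi)+\Theta\,\delta K+3H\Pi=y\chi\,,\qquad W\delta K+2\sigma_1\Pi+2(\dot y+4Hy)\chi=0\,. \label{lin}
\end{align}
By the first of these, the second becomes $q\Psi=-3h\Pi-y\chi$. The third then becomes $q(WU-2B\Psi)=WM\tau$. Inserting Eq.~(\ref{kin}), we obtain the closed system
\begin{align}
\dot\Psi&=-\Theta\Psi+\big(3h^2+\tfrac12W\big)T-\tfrac12W\tau\,,\nonumber\\
\dot T&=-hT+\Psi-\frac{q}{3h^2}\Psi-B\tau\,,\label{sys}\\
\tau&=\vartheta\,\Big(T-\frac{2B}{W}\Psi\Big)\,,\qquad\vartheta=\frac q{q+M}\,.\nonumber
\end{align}
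The remaining field equations follow from the Bianchi identity. Its spatial part gives the spatial trace of Eq.~(\ref{metric}) for $k\neq0$, and its time part gives the $\psi$ equation because $\dot\psi\ne0$. Hence there is exactly one scalar mode.

To normalize this mode we need the symplectic form. On the $\Phi$ slices, time derivatives enter the action only through $N\sqrt\gamma\,[\frac12\psi(K_{ij}K^{ij}-K^2)-K\psi_n]$, where $N$ is the lapse and $\sqrt\gamma=a^3e^{3\zeta}$. The momenta of $\zeta$ and $\psi$ are therefore $-\sqrt\gamma(2\psi K+3\psi_n)$ and $-\sqrt\gamma K$. Linearizing them and using Eq.~(\ref{lin}), we find
\begin{align}
\Omega=-2a^3\psi\big[(\delta K+3\Pi)\wedge\zeta+\delta K\wedge\chi\big]
=2a^3\psi\big[qU\wedge\Psi+3\Pi\wedge\chi\big]=2k^2a\psi\;T\wedge\Psi\,. \label{Om}
\end{align}
This form is conserved, as it must be, since the trace of the system (\ref{sys}) is $-(H+2h)$. At short wavelengths $T\simeq\dot\Psi/(3h^2)$, so the canonical variable is $v=k\sqrt{2\psi/3}\,\Psi/h$. We impose the Bunch--Davies condition $v\to e^{-ik\eta}/\sqrt{2k}$ in the far past, where $\eta$ is conformal time.

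The curvature perturbation on slices of constant $\psi$ is the same in both frames. It is $\mathcal R=-\Psi-\Theta T$, and Eq.~(\ref{sys}) gives
\begin{align}
\dot{\mathcal R}=\frac{q\Theta}{3h^2}\Psi+\big(\tfrac12W+\Theta B\big)\tau\,. \label{Rdot}
\end{align}

We now compute its spectrum for $k\ll1$, that is, for wavelengths much longer than the duration of the bounce. As $u\to-\infty$,
\begin{align}
\hat\Theta\to0\,,\quad\hat h\to2n\,,\quad\hat W\to-24n^2\,,\quad\hat B\to B_0\,,\quad\hat M\simeq m\,e^{du}\,,\quad \hat q\simeq p^2z^2\,,\quad z\equiv\frac{k\,e^{-pu}}{2^p\,p}\,. \label{past}
\end{align}
Let $Y=12n^2\hat T+B_0\Psi$, where $\hat T=T/c$. With these limiting coefficients, Eq.~(\ref{sys}) reduces to
\begin{align}
\Psi_u=\vartheta Y\,,\qquad Y_u=pY+(D-\hat q)\Psi\,,\qquad D=12n^2-pB_0\,, \label{red}
\end{align}
and the constants are
\begin{align}
\text{model A:}\quad B_0&=1+6n\,, & m&=\Lambda(\Lambda-d)\,, & D&=24n^2-4n-1\,;\nonumber\\
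\text{model B:}\quad B_0&=2-8n\,, & m&=\Lambda(\Lambda+d)\,, & D&=12n-4n^2-2\,.
\end{align}
In both models $D>0$ on the stated range of $n$. Define
\begin{align}
\nu=\sqrt{\frac14+\frac D{p^2}}\,,\qquad b=d+2p\,,\qquad\alpha=\frac pb\Big(\nu+\frac12\Big)\,,\qquad\beta=\frac pb\Big(\nu-\frac12\Big)\,.
\end{align}
The ratio $M/q$ behaves as $\xi=e^{b(u-u_k)}$, where $u_k$ is the time at which $z$ equals
\begin{align}
z_k=\frac1p\,m^{p/b}\big(2^{-p}k\big)^{d/b}\ll1\,. \label{zk}
\end{align}
A mode therefore undergoes two well separated transitions. It leaves the Hubble radius at $z\sim1$, and it reaches $q\sim M$ at $z\sim z_k$. We solve Eq.~(\ref{red}) at each transition, and show in section \ref{s7} that the matching becomes exact as $k\to0$.

At the first transition $\vartheta=1$, so $z^2\Psi_{zz}+2z\Psi_z+(z^2-D/p^2)\Psi=0$. Up to a phase, the vacuum solution is
\begin{align}
\Psi=\frac{\sqrt3\,n}{p\sqrt{\psi_0k}}\sqrt{\frac\pi{2z}}\,H^{(1)}_\nu(z)\,,\qquad
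|\Psi|\simeq\frac{\sqrt3\,n\,\Gamma(\nu)}{2p\sqrt{\pi\psi_0k}}\Big(\frac2{z_k}\Big)^{\nu+1/2}\xi^\alpha\quad(z\ll1)\,. \label{bessel}
\end{align}
At the second transition $\hat q$ is negligible and $\vartheta=1/(1+\xi)$, so $(1+\xi)(Y_{uu}-pY_u)=DY$. Since $\alpha-\beta=p/b$ and $\alpha\beta=D/b^2$, the solution that starts as $\xi^\alpha$ is $Y\propto\xi^\alpha\,{}_2F_1(\alpha,\beta;1+\alpha+\beta;-\xi)$. Then $\Psi=(Y_u-pY)/D$ is obtained by making the following replacement in Eq.~(\ref{bessel}):
\begin{align}
\xi^\alpha\;\longrightarrow\;\xi^\alpha\,{}_2F_1(\alpha,1+\beta;1+\alpha+\beta;-\xi)\;\xrightarrow{\;\xi\to\infty\;}\;C=\frac{\Gamma(1+\alpha+\beta)\,\Gamma(1+\beta-\alpha)}{\Gamma(1+\beta)^2}\,. \label{hyp}
\end{align}
The limit is finite and positive because $\alpha-\beta<1/2$. After this transition $\mathcal R$ is conserved, also through the bounce. At any fixed time after the bounce, as $k\to0$,
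\begin{align}
\mathcal P_{\mathcal R}=\frac{k^3|\mathcal R|^2}{2\pi^2}=\frac{3n^2\,\Gamma(\nu)^2C^2}{8\pi^3p^2\psi_0}\;k^2\Big(\frac2{z_k}\Big)^{2\nu+1}\big[1+o(1)\big]\,. \label{PR}
\end{align}
By Eq.~(\ref{zk}) the leading term is a pure power law, with index
\begin{align}
n_s=3-\frac{(2\nu+1)\,d}{d+2p}\,,\qquad\text{or equivalently}\qquad d=\frac{2p\,(3-n_s)}{2\nu-2+n_s}\,. \label{ns}
\end{align}

\subsection{Tensor Perturbations}

Each polarization $\gamma_k$ has the action $\frac18\int d\eta\,a^2\psi\,(|\gamma_k'|^2-k^2|\gamma_k|^2)$, where a prime denotes $d/d\eta$. Its equation of motion gives
\begin{align}
\frac d{d\eta}\big(|\gamma_k|^2+|\gamma_k'|^2/k^2\big)=-4a\Theta\,|\gamma_k'|^2/k^2\le0\,.
\end{align}
The real matrix that evolves $(\gamma_k,\gamma_k'/k)$ is thus a contraction, and its rows have norm at most one. In the far past $a^2\psi\to\psi_0$, and the vacuum data are proportional to $(1,-i)$ with $|\gamma_k|^2=2/(k\psi_0)$. Hence $|\gamma_k|^2$ never exceeds this value. Summing over the polarizations gives $\mathcal P_T\le2k^2/(\pi^2\psi_0)$ for all $k$ and $t$, and therefore
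\begin{align}
r\le\frac{16\pi p^2}{3n^2\,\Gamma(\nu)^2C^2}\Big(\frac{z_k}2\Big)^{2\nu+1}\big[1+o(1)\big]\;\propto\;k^{3-n_s}\,. \label{r}
\end{align}

Planck finds $n_s=0.9649\pm0.0042$ \cite{Planck}, a combination that includes ACT data gives $0.9743\pm0.0034$ \cite{ACT}, and BICEP/Keck bounds $r<0.036$ \cite{BK}. Equation (\ref{ns}) yields an admissible $d$ for every $n_s\in[0.9,1]$ and every allowed $n$. In model B this is immediate, since $2\nu\ge\sqrt{13}$. In model A, $\nu$ and $\Lambda$ increase with $n$ while $p$ decreases, so it suffices to check $n=0.31$. There $2\nu>1.68$, which gives $0<d<2.8<\Lambda=3.34$. The constant $\psi_0$ sets the amplitude and does not enter $n_s$ or $r$.

As an example, take the matter bounce $n=1/3$ in model A, for which $2\nu=\sqrt{13}$. Then $d\simeq0.528$ gives $n_s\simeq0.965$, and $d\simeq0.524$ gives the ACT value. In the first case $C\simeq1.6$, and with units restored
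\begin{align}
\mathcal P_{\mathcal R}\simeq3\times10^{-4}\,\frac{\kappa^2a_0}{\psi_0}\Big(\frac k{\sqrt{a_0}}\Big)^{-0.035}\,,\qquad r\lesssim7\times10^2\Big(\frac k{\sqrt{a_0}}\Big)^{2.035}\,.
\end{align}
The observed amplitude $2.1\times10^{-9}$ requires $\kappa^2a_0/\psi_0<10^{-5}$. The ratio $r$ is negligible for cosmological wavelengths, $k\ll\sqrt{a_0}$.

\subsection{Stability at All Times and Wavelengths}

The results of this subsection use only the signs (\ref{signs}), so they hold for every $f$ that obeys Eq.~(\ref{fcond}). First, $h$, $W$ and $q+M$ never vanish. The system (\ref{sys}) therefore has smooth coefficients for all $t$ and $k$, including at the bounce.

Second, Eq.~(\ref{Om}) gives the Poisson bracket $\{\Psi,T\}=1/(2k^2a\psi)$. With Eq.~(\ref{Rdot}) it follows that
\begin{align}
\frac1{\mathcal K}\equiv\{\mathcal R,\dot{\mathcal R}\}=\frac1{2a^3\psi}\left[\frac{\Theta^2}{3h^2}-\frac{(W+2\Theta B)^2}{2W(q+M)}\right]\,. \label{K}
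\end{align}
Hence $\Omega=\mathcal K\,\dot{\mathcal R}\wedge\mathcal R$, and the kinetic term of the reduced action is $\frac12\mathcal K\dot{\mathcal R}^2$. The first term in the bracket is positive, and the second contributes a non-negative amount because $W<0<M$. Thus $0<\mathcal K<\infty$, and \emph{there is no ghost at any time or wavelength.} Equation (\ref{K}) extends the kinetic coefficient of Refs.~\cite{Boruah,QY} to a cuscuton coupled to the scalaron.

Third, put $Z=\sqrt{1+q}\,\Psi/(3h^2)$. Since $0<\vartheta<1$ and $\sqrt{1+q}\,(1-\vartheta)$ is bounded in $k$, Eq.~(\ref{sys}) takes the form
\begin{align}
\dot Z=\sqrt{1+q}\;T+O(|Z|+|T|)\,,\qquad\dot T=-\sqrt{1+q}\;Z+O(|Z|+|T|)\,,
\end{align}
uniformly in $k$ on each finite time interval. The growth rate of $|Z|^2+|T|^2$ is then bounded independently of $k$, and short waves oscillate with frequency $k/a$. Thus \emph{there is no gradient instability and $c_s=1$.} The tensor action above has a positive kinetic term and $c_T=1$.

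Finally, the signs (\ref{signs}) persist on nearby FRW solutions, to which the same formulas apply after a reparametrization of $\Phi$. The bounce is therefore stable in the sense of section \ref{s2}.

\section{Energy Conditions, Completeness and Anisotropy}\label{s5}

The effective null energy condition, $-2\dot H\ge0$, fails for $|t|<1$, as it must somewhere in any flat bounce. In the Einstein frame the scalaron is canonical and respects this condition. The negative contribution $w<0$ comes from $\Phi$ alone, which has no independent mode.

The metric $g_{\mu\nu}$ is geodesically complete because $a\ge1$. The Einstein frame scale factor $a\sqrt\psi$ is at least $\sqrt{\psi_0}$, and $\eta$ covers the real line because $n<1/2$. So $\psi g_{\mu\nu}$ is complete as well, which is completeness for gravitons \cite{nogo}. In that frame the Universe expands from an asymptotically static state. Although $\psi\to0$ in the far past, the curvature in units of the effective Planck mass is $R/\psi=O(c^{-2p}/\psi_0)$, which tends to zero there.

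For a Bianchi I perturbation, the traceless part of Eq.~(\ref{metric}) shows that the shear scales as $\Sigma\propto1/(a^3\psi)$. The background evolves at the rate $1/c$, which is proportional to $|H|$ far from the bounce. The ratio $\hat\Sigma=c\Sigma$ obeys
\begin{align}
\frac{d\ln\hat\Sigma}{du}=px-2\hat\Theta=-p-(\Lambda-p)(1+x)\le-p<0\,.
\end{align}
\emph{The relative shear therefore decreases at all times.} This holds even for $n=1/3$, because the growth of $\psi$ offsets the contraction of the volume. The relative spatial curvature, which is proportional to $c^{2p}$, also decreases throughout the contraction.

The homogeneous isotropic perturbation can be read from Eq.~(\ref{sys}). At $k=0$ the solution with $\mathcal R=0$ is $T=1/(a\psi)$, $\Psi=-\Theta T$. For small $k$ it induces perturbations of order $k^2$ on the $\Phi$ slices. Dividing these by $k^2$ and letting $k\to0$ gives the homogeneous mode
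\begin{align}
\chi\propto\frac{h\,(W+2\Theta B)}{WM\,a^3\psi}\,.
\end{align}
In models A and B it decays as $e^{-(p+d)u}$ in the early contraction, and at least as fast as $t/(a^3\psi)$ at late times. In this linear sense the background is an attractor.

\section{Comparison with Standard $F(R)$ Gravity and Other Bouncing Models}\label{s6}

Standard vacuum $F(R)$ gravity is the case $\lambda=0$, so $w=0$. By Eq.~(\ref{ray}) it has no complete flat bounce with $F_R>0$. A generic multiplier term supplies the necessary $w<0$, but at the cost of an unstable mode. The degenerate class supplies it without that mode.

In the VCDM bounce \cite{VCDM} the contraction is $a\propto|\eta|^s$, with $s=(5-n_s)/(3c_s^2-1)$ and $c_s^2\ge1$. The shear energy does not grow relative to that of the matter scalar, and this is the sense in which that model avoids the BKL problem. However, $\Sigma/|H|\propto|\eta|^{1-2s}$. For $c_s=1$ this ratio grows roughly as $|\eta|^{-3}$, and it decays only if $c_s^2>3$. Our solution has $c_s=1$ and $\Sigma/|H|\propto|\eta|$, which decays.

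A second transition outside the Hubble radius, followed by freezing, was already observed numerically in Ref.~\cite{VCDM}. A red spectrum was also found numerically in a recent VCDM Genesis model with a canonical matter scalar \cite{Genesis}, whose static past resembles our Einstein frame. Here no matter scalar is added, the second transition is solved exactly, and its dependence on $k$ sets the tilt.

Compared with Refs.~\cite{Kim,Dehghani,An1,An2}, our models need no entropy field and no conversion phase. Those works go further in one respect, since Refs.~\cite{Dehghani,An2} also study non-Gaussianity and strong coupling.

\section{Comoving Hubble Radius: Validity of the Matching}\label{s7}

It remains to justify Eq.~(\ref{PR}). In the early contraction the comoving Hubble radius is approximately $c^p/(2n)$. It is unbounded in the past, so every mode starts inside it. Let $u_h$ be the time at which $z=1$, and let $u_f$ be a fixed time after the bounce. As $k\to0$, we have $u_k\to-\infty$ and $u_k-u_h=-p^{-1}\ln z_k\to\infty$. The exact system (\ref{sys}) reads
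\begin{align}
\Psi_u=-\hat\Theta\Psi+\big(3\hat h^2+\tfrac12\hat W\big)\hat T-\tfrac12\hat W\hat\tau\,,\qquad
\hat T_u=-(\hat h+x)\hat T+\Psi-\frac{\hat q\,\Psi}{3\hat h^2}-\hat B\hat\tau\,. \label{exact}
\end{align}
The limits in Eq.~(\ref{past}) hold up to $O(e^{d'u})$ with $d'=\min(d,2)$, the errors being relative ones for $\hat M$ and $\hat q$. Fix a large number $L$. We take $k\to0$ first and $L\to\infty$ afterwards.

(i) For $u\le u_h-L$, use the variables $\sqrt{\hat q}\,\Psi/(3\hat h^2)$ and $\hat T$. The system is then a rotation at the rate $\sqrt{\hat q}$, plus a bounded diagonal matrix with bounded derivative, plus terms of order $\hat q^{-1/2}$. The trace of the diagonal matrix reproduces the normalization (\ref{Om}). Its traceless part oscillates, and contributes $O(\hat q^{-1/2})$ after one integration by parts. The exact vacuum mode and Eq.~(\ref{bessel}) therefore agree at $u_h-L$, up to a phase and a relative error $O(e^{-pL})+o(1)$.

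(ii) The intervals $|u-u_h|\le L$ and $|u-u_k|\le L$ have fixed length. On them the coefficients of Eq.~(\ref{exact}) converge uniformly to those of the Bessel and hypergeometric systems, respectively. The evolution matrices therefore converge too.

(iii) For $u_h+L\le u\le u_k-L$, the system is a constant matrix with the simple eigenvalues $p(\frac12\pm\nu)$, plus a remainder of order $\hat q+\xi+e^{d'u}$. The integral of the remainder is $O(e^{-2pL}+e^{-bL})+o(1)$. By Gronwall's inequality, the growing solution $\xi^\alpha$ crosses this interval with a relative error of the same size.

(iv) For $u_k\le u\le u_f$, both $\vartheta$ and $\hat q$ are $O(1/\xi)$, uniformly in $k$. Equations (\ref{Rdot}) and (\ref{exact}) give
\begin{align}
\mathcal R_u=O(\xi^{-1})\big(|\mathcal R|+|\hat T|\big)\,,\qquad
\hat T_u=-(\hat h+x+\hat\Theta)\hat T-\mathcal R+O(\xi^{-1})\big(|\mathcal R|+|\hat T|\big)\,.
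\end{align}
We have $-(\hat h+x+\hat\Theta)\le p$ at all times. Hence $\mathcal N=|\mathcal R|+\xi^{-p/b}|\hat T|$ satisfies
\begin{align}
\mathcal N_u\le\text{const}\times\big(\xi^{-p/b}+\xi^{p/b-1}\big)\,\mathcal N\,.
\end{align}
The coefficient is integrable because $0<p<b$, so $\mathcal N$ is bounded by a constant times $\mathcal N(u_k)$. It follows that $\mathcal R$ changes between $u_k+L$ and $u_f$ by only $O(e^{-(b-p)L})\,\mathcal N(u_k)$. By (i)--(iii), $\mathcal N(u_k)$ is of the order of the coefficient of $\xi^\alpha$ in Eq.~(\ref{bessel}). Moreover $\mathcal R/\Psi\to-1$ at $u_k+L$, since $\hat\Theta\to0$ there.

All of these errors vanish in the stated limit, which proves Eq.~(\ref{PR}). Step (iv) allows $\hat T$ to grow as $\xi^{p/b}$, but this growth is a common time shift of the two fields. On the $\Phi$ slices it enters only through $\hat\tau$ and $\hat q\hat U$, which are $O(\xi^{p/b-1})$ relative to the final $\mathcal R$. The perturbation that emerges from the bounce is therefore adiabatic.

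\section{Conclusions}\label{s8}

We have shown that the bounce $a(t)=(a_0t^2+1)^n$ is never a stable solution of Lagrange multiplier gravity with functions $F(R)$ and $G(R)$ alone. When $G_R\neq0$, any stable and complete flat bounce must pass through a region in which $F$ and $\sqrt G$ are affine in $R$. In this degenerate class, with $\Phi$-dependent coefficients, we constructed the bounce exactly for $1/4\le n<1/2$. It has one luminal scalar mode and no ghost or gradient instability. It is complete in both frames, and its relative shear decreases monotonically. Its spectrum is given by Eqs.~(\ref{PR}), (\ref{ns}) and (\ref{r}), and can match the present constraints on $n_s$, the amplitude and $r$.

The construction has three limitations. First, the functions of $\Phi$ are reconstructed, so the tilt is fitted through $d$ and is not predicted. Second, $\psi$ keeps growing at late times, and we have not modelled reheating or the transition to a constant Planck mass. Third, we have not computed the bispectrum or the strong coupling scale, which deserve attention because $\hat M\to0$ in the far past.

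On the last point model A appears the more promising. In its limit $y=0$, the direction $K=3H$, $\delta\psi_n=H\delta\psi$ solves the homogeneous constraints (\ref{cusc}) and (\ref{ham}) for finite $\delta\psi$. The degeneracy behind the small $\hat M$ thus survives beyond linear order. We know of no such property for model B, whose non-linear corrections may be enhanced by $1/\hat M$. A calculation of the cubic action is needed to decide the matter.

\end{document}
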